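\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\RR}{{\mathbb R}}
\newcommand{\card}[1]{|#1|}
\DeclareMathOperator{\Codim}{codim}
\renewcommand{\setminus}{\smallsetminus}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[subsection]{Definition}

\begin{document}

\title[The cube--simplex conjecture and degeneracy]{Kalai's cube--simplex
conjecture for polytopes of polynomially small degeneracy}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $P$ be a convex polytope of dimension $d$. Kalai's cube--simplex
conjecture predicts that if $d$ is large in terms of $k$ and $\ell$, then
some face of $P$ is an $\ell$-simplex or a combinatorial $k$-cube. This is
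known when $P$ is simple, i.e., when each vertex lies on $d$ facets. We
prove it when each vertex lies on at most $d+c(d/\log d)^{1/4}$ facets,
where $c>0$ depends only on $k$ and $\ell$. For an arbitrary section of a
cube by a subspace of codimension $m$, we show that there is an
$\ell$-simplex face or a cube face of codimension at most $(\ell^2-1)m$.
The conjecture for unrestricted polytopes remains open.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

\subsection{}
Let $P$ be a convex polytope of dimension $d$, and let $k,\ell\geq 2$ be
integers. Faces are always nonempty, and a \emph{cube} means a polytope
combinatorially equivalent to $[0,1]^n$ for some $n\geq 0$. We write
$f_i(P)$ for the number of $i$-dimensional faces of $P$, and $\varphi(F)$
for the number of facets of a face $F$; thus $\varphi(F)=0$ when $F$ is a
point. (Our reference for polytopes is \cite{ziegler}.) Three topics come
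together in this paper:

\begin{itemize}
\item \emph{The cube--simplex conjecture}. Kalai \cite{kalai} proved that
if $d\geq 5$, then $P$ has a face that is a triangle or a quadrilateral.
He conjectured that if $d$ is large enough in terms of $k$ and $\ell$, then
$P$ has a face that is an $\ell$-simplex or a $k$-cube. For simple
polytopes he settled the case $\ell=2$. De~Loera, Fang, Guo, Lu and Zheng
\cite{dflgz} recently settled all cases for simple polytopes, showing that
$d\geq \frac12k^2\ell\,2^k$ suffices when $\ell\geq3$.

\item \emph{Averages over faces}. Nikulin \cite{nikulin} deduced from the
Dehn--Sommerville relations that the $n$-faces of a simple polytope have on
average at most $2n+o(1)$ facets as $d\to\infty$. Khovanskii
\cite{khovanskii} extended this to polytopes whose edges lie on exactly
$d-1$ facets; see also \cite{timorin}.

\item \emph{Degeneracy}. We say that $P$ has \emph{degeneracy at most $m$}
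if every vertex lies on at most $d+m$ facets. Small parallel translations
of the facets make any polytope simple. This does not reduce the conjecture
to the simple case, because a simplex or cube in the perturbed polytope may
shrink to a point when the perturbation is undone.
\end{itemize}
We prove the conjecture for two classes of polytopes in which the
degeneracy is allowed to grow with the dimension.

\subsection{}
The main theorem restricts only the number of facets at each vertex.
Logarithms are natural.

\begin{thm}\label{thm:intro1}
Let $P$ have dimension $d\geq2$ and degeneracy at most $m$, where
$m\geq1$. If
\[
d\;\geq\;10^{17}\,k\,\ell^2\,8^k\,m^4\log d ,
\]
then $P$ has a face that is an $\ell$-simplex or a $k$-cube.
\end{thm}

In particular, for each fixed $\varepsilon>0$ the conjecture holds for
polytopes of degeneracy at most $d^{1/4-\varepsilon}$. Such a polytope may
have arbitrarily many facets and no simple vertex, and all of its vertices
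may have degree superpolynomial in $d$ (see \S\ref{ss:flows}). We have not
tried to optimize the constant.

The proof compares two estimates. A weighted count of faces shows that for
a suitable $n$, many $n$-faces have at most $5n/2$ facets. On the other
hand, if $P$ has no $\ell$-simplex and no $k$-cube, then almost every
direction at a vertex of a face accounts for three facets: one that it
leaves and two that it runs into. The face can then have at most $5n/2$
facets only if many of these coincide, and we show that too few faces have
so many coincidences.

\subsection{}
The second theorem allows degeneracy proportional to $d$ and produces much
larger cubes, under an additional hypothesis. A \emph{pairing} of $P$ is a
partition of its facets into classes, each consisting of a single facet or
of two disjoint facets. Its \emph{defect} is the number of classes minus
$d$. For example, a centrally symmetric polytope with $2(d+m)$ facets has a
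pairing of defect $m$.

\begin{thm}\label{thm:intro2}
Suppose $P$ has a pairing of defect $m$. Then $P$ has a face that is an
$\ell$-simplex or a cube of dimension at least $d-(\ell^2-1)m$.
\end{thm}

Thus the conjecture holds for such polytopes as soon as
$d\geq k+(\ell^2-1)m$. The theorem applies to all sections of cubes
(Corollary~\ref{cor:lp}), and the codimension of the cube must grow
linearly with $m$ (see \S\ref{ss:hypersimplex}).

\subsection{}
These results do not prove the conjecture in general. A $d$-polytope with
$2d$ facets can have degeneracy and defect so large that neither theorem
applies to it. Our two estimates lose factors $d^{O(m)}$ and $d^{O(m^2)}$
respectively, and a different way of counting would be needed when $m$ is
comparable to $d$.

\section{The Separation Theorem}\label{s:sep}

\subsection{}
In this section we show that if a polytope has no large simplex face, then
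each facet is disjoint from some nonempty intersection of a few other
facets. We then deduce Theorem~\ref{thm:intro2}. The case $c=2$ below gives
a facet disjoint from any given facet of a triangle-free polytope, a fact
that goes back to Blind and Blind \cite{blind}. The induction requires us
to allow unbounded polyhedra. The intersection of an empty family of facets
is understood to be the whole polyhedron.

\begin{thm}\label{thm:sep}
Let $c\geq1$, and let $Q$ be a pointed polyhedron none of whose faces is a
$c$-simplex. Let $x$ be an affine function that is nonnegative on $Q$, and
let $w$ be a vertex at which $x$ takes its least positive value among the
vertices of $Q$.
\begin{enumerate}
\item There is a set $M$ of at most $c-1$ facets of $Q$, all containing
$w$, such that $x\geq x(w)$ on $\bigcap M$.
\item If $x$ decreases along at least two edges at $w$, then $M$ can be
chosen so that $x$ is not constant on any member of $M$.
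\end{enumerate}
\end{thm}

\begin{proof}
Take $w$ as the origin and let $C$ be the tangent cone of $Q$ at $w$. The
facets of $C$ correspond to the facets of $Q$ containing $w$. Put
\[
\lambda:=x(w)-x,\qquad Q':=\{z\in C\mid \lambda(z)=1\}.
\]

We claim that no face of $Q'$ is a $(c-1)$-simplex. Suppose that $\sigma$
is such a face, and write $\sigma=D\cap Q'$ with $D$ a face of $C$. If
$z\in D$ were nonzero with $\lambda(z)\leq0$, then for $p\in\sigma$ the
vector $z-\lambda(z)p$ would be a nonzero recession direction of $\sigma$.
Hence $\lambda>0$ on $D\setminus\{0\}$, and $D$ is a simplicial cone of
dimension $c$. The face $Q\cap D$ of $Q$ lies in the simplex
$D\cap\{x\geq0\}$. Each of its $c$ edges at $w$ therefore ends at a vertex
of $Q$ where $x<x(w)$, and hence where $x=0$. So $Q\cap D$ is the whole
simplex, contrary to hypothesis. This proves the claim.

We now use induction on $c$. If $Q'$ is empty, then $\lambda\leq0$ on $C$
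and we take $M=\emptyset$. Otherwise $Q'$ has a vertex, so $c\geq2$ by the
claim. Since $C$ is pointed, it has a facet $\{x'=0\}$ with $x'\geq0$ on
$C$ and $x'>0$ at some vertex of $Q'$. By induction there are at most $c-2$
facets of $Q'$ on whose intersection $x'$ is positive. Each of them is cut
out by a facet of $C$. Adding $\{x'=0\}$, we obtain at most $c-1$ facets of
$C$ whose intersection misses $Q'$. On this intersection $\lambda\leq0$,
which proves (1).

In case (2), the polyhedron $Q'$ has at least two vertices, so we may
choose $x'$ to define a facet of $Q'$. Then all the chosen facets of $C$
meet $Q'$, and $x$ is not constant on any of them.
\end{proof}

\subsection{}\label{ss:descent}
Let $E$ be a facet of a polytope $F$. The facets of $E$ are the sets
$E\cap H$, where $H$ runs over the facets of $F$ adjacent to $E$. We
identify $E\cap H$ with $H$.

Now suppose $F$ has a pairing. Let $e$ be its defect, and let $s$ be the
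number of \emph{singles}, i.e., of facets that form a class by themselves.
In a \emph{step} from $F$ to $E$, we first discard the class of $E$. We
then delete all remaining facets that are not adjacent to $E$, and say that
these are \emph{lost}. What is left is a pairing of $E$. Taking the losses
one at a time, we can record the effect of a step as follows:
\begin{itemize}
\item Discarding the class of $E$ and lowering the dimension leaves $e$
unchanged. It lowers $s$ by $1$ if $E$ is a single, and otherwise leaves
$s$ unchanged.
\item Losing a member of a pair leaves $e$ unchanged and raises $s$ by $1$.
\item Losing a single lowers both $e$ and $s$ by $1$.
\end{itemize}
Thus $e$ never increases. Since a point has defect $0$, we always have
$e\geq0$.

We will use the following observation.
\begin{itemize}
\item[$(*)$] Let $M$ be a set of facets with a common point. Let $Y$ be a
facet that misses $\bigcap M$ and is not paired with a member of $M$. If we
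step successively to the members of $M$, in any order and for as long as
possible, then some member of $M\cup\{Y\}$ is lost.
\end{itemize}
Indeed, the members of $M\cup\{Y\}$ lie in distinct classes. If none were
lost, we would arrive at $\bigcap M$ with $Y$ still defining a facet.

\begin{cor}\label{cor:few}
If an $n$-polytope $F$ has no $c$-simplex face, where $c\geq2$, then
\[
n\leq(c-1)\bigl(\varphi(F)-n\bigr).
\]
\end{cor}

\begin{proof}
Make every facet a single, so that $e=\varphi(F)-n$. If $n\geq1$, apply
Theorem~\ref{thm:sep} to a function $x$ defining a facet $Y$. By $(*)$, the
defect drops within $c-1$ steps. Repeating this until we reach a vertex
gives $n\leq(c-1)e$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:intro2}]
Assume that $P$ has no $\ell$-simplex face, and let $F$ be a face of $P$
equipped with a pairing. We first show that
\begin{equation}\label{eq:singles}
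s\leq\ell e .
\end{equation}
Step to facets that belong to pairs until no pairs remain. Suppose that $j$
singles are lost along the way, and let $F'$ be the final face. Then
$s\leq j+\varphi(F')$ and $\varphi(F')-\dim F'=e-j$. By
Corollary~\ref{cor:few} we have $\varphi(F')\leq\ell(e-j)$, and
\eqref{eq:singles} follows.

Put $\Phi:=(\ell+1)e-s$. This integer is nonnegative by
\eqref{eq:singles}, and for $P$ it is at most $(\ell+1)m$. Losing a member
of a pair lowers $\Phi$ by $1$, losing a single lowers it by $\ell$, and
stepping to a single raises it by $1$. It suffices to show that if $F$ is
not a cube, then $\Phi$ can be lowered in at most $\ell-1$ steps.

Suppose first that $F$ has a single $Y$. Theorem~\ref{thm:sep} gives a set
$M$ of at most $\ell-1$ facets to which $(*)$ applies. Step first to those
members of $M$ that belong to pairs. If a loss occurs, stop at once; then
$\Phi$ has dropped. Otherwise continue with the singles in $M$ until a
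member of $M\cup\{Y\}$ is lost. That member is a single, so $\Phi$ drops by
at least $\ell-(\ell-1)=1$.

Suppose next that $F$ has no singles. Let $\{H,H'\}$ be a pair, defined by
affine functions $x,x'\geq0$. Since $x+x'>0$ on $F$, after a projective
transformation we may assume $x+x'=1$. There are two situations in which we
can make progress:
\begin{enumerate}
\item[(a)] Some vertex lies on neither $H$ nor $H'$. Then the vertex $w$ in
Theorem~\ref{thm:sep} has $0<x(w)<1$.
\item[(b)] Every vertex lies on $H$ or $H'$, and at least two edges leave
$H'$ at some vertex $w\in H'$. Then Theorem~\ref{thm:sep}(2) applies to
$w$.
\end{enumerate}
In both cases we obtain a set $M$ containing neither $H$ nor $H'$, so $(*)$
applies with $Y=H$. Stopping at the first loss lowers $\Phi$.

It remains to consider the case in which neither (a) nor (b) holds for any
ordered pair. Then each facet through a vertex $w$ omits exactly one edge
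at $w$. Distinct facets omit distinct edges, and every edge is omitted by
some facet. Hence the edge directions at $w$ are linearly independent, and
$F$ is simple. Every vertex lies on exactly one member of each pair, so
there are $\dim F$ pairs. The edge leaving one member of a pair ends on the
other member, and it stays in the remaining facets through $w$. Thus every
choice of one member from each pair determines a vertex, and $F$ is a cube.
\end{proof}

\section{The Weighted Face Count}\label{s:count}

\subsection{}
In this section and the next, $P$ has degeneracy at most $m$, where
$m\geq1$, and we put $N:=d+m$. Call an $n$-face $F$ \emph{small} if
$\varphi(F)\leq5n/2$. We will bound the number of small faces from below,
following the outline of the arguments of Nikulin \cite{nikulin} and
Khovanskii \cite{khovanskii}.

The next lemma replaces the Dehn--Sommerville relations. It is the theorem
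of Bezdek--Bisztriczky--Connelly \cite{bbc} on hyperplane sections, applied
to a vertex figure; see also \cite{el}. We include a short proof.

\begin{lem}\label{lem:half}
Let $\xi$ be a linear function that is not constant on any edge of $P$.
Then each vertex $v$ is the minimum or the maximum of $\xi$ on some face of
dimension at least $d/2$.
\end{lem}

\begin{proof}
Let $C$ be the tangent cone at $v$. Choose an interior point $p\in C$ that
lies in no proper subspace spanned by edges of $C$, and let $z$ maximize
$\xi$ on $C\cap(p-C)$. By linear programming duality we have
$\xi=\beta-\alpha$, where $\alpha,\beta$ are nonnegative on $C$ and
$\alpha(z)=\beta(p-z)=0$. Let $D$ and $D'$ be the smallest faces of $C$
containing $z$ and $p-z$ respectively. Then $\xi\geq0$ on $D$ and
$\xi\leq0$ on $D'$. Since $p\in D+D'$, we have $\dim D+\dim D'\geq d$.
\end{proof}

A vertex of an $n$-polytope lies in at least $\binom nK$ faces of dimension
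$K$, and each face has one minimum and one maximum. Therefore
\begin{equation}\label{eq:lower}
f_K(P)\geq\frac12\,f_0(P)\binom{\lceil d/2\rceil}{K}.
\end{equation}

\subsection{}
For a face $F$, let $\delta(F)$ be the number of facets of $P$ containing
$F$, minus $\Codim F$. If $E\subset F$ then $\delta(E)\geq\delta(F)$, and
so $0\leq\delta(F)\leq m$. We define
\[
\omega(F):=N^{2\delta(F)},\qquad W_i:=\sum_{\dim F=i}\omega(F).
\]

\begin{lem}\label{lem:weights}
For $1\leq i\leq d$ we have
\[
\sum_{\dim F=i}\omega(F)\,\varphi(F)\leq(N+1)\,W_{i-1}.
\]
\end{lem}

\begin{proof}
Fix an $(i-1)$-face $E$. An $i$-face $F\supset E$ is determined by the set
of facets of $P$ that contain $E$ but not $F$. If this set has $j+1$
elements, then $\delta(F)=\delta(E)-j$. Since $E$ lies on at most $N$
facets,
\[
\sum_{F\supset E}\omega(F)\leq
\omega(E)\sum_{j\geq0}\frac{N^{j+1}}{(j+1)!}\,N^{-2j}\leq(N+1)\,\omega(E).
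\]
Now sum over $E$.
\end{proof}

\begin{prop}\label{prop:many}
Let $K$ be an integer with $1000\,m\log N\leq K\leq d/100$. Then there is
an integer $n$ with $K/20\leq n\leq K$ such that the number of small
$n$-faces of $P$ is at least
\begin{equation}\label{eq:many}
\frac{f_0(P)}{10\,N^{2m}}\cdot\frac{(N/2.2)^n}{n!}\,.
\end{equation}
\end{prop}

\begin{proof}
Put $\rho:=2.2$ and
\[
V_i:=W_i\;i!\,\Bigl(\frac{\rho}{N+1}\Bigr)^i .
\]
Then $V_0\leq N^{2m}f_0(P)$. An $i$-face has at least $i$ facets, so
Lemma~\ref{lem:weights} gives $V_i\leq\rho V_{i-1}$. The hypotheses imply
$K\geq1000$ and $N+1\leq1.001\,d$. Hence \eqref{eq:lower} gives
\[
V_K\geq\frac12\,f_0(P)\Bigl(\frac{\rho\,(d/2-K)}{N+1}\Bigr)^K
\geq\frac12\,f_0(P)\,1.07^K\geq f_0(P).
\]
Let $V_n$ be the largest of $V_0,\dotsc,V_K$. Then
$\rho^nN^{2m}\geq\frac12\,1.07^K$, so $n\log\rho\geq0.06K$ and
$n\geq K/20$.

The inequality $V_n\geq V_{n-1}$ says that $(N+1)W_{n-1}\leq\rho nW_n$. By
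Lemma~\ref{lem:weights}, the $\omega$-weighted average of $\varphi$ over
the $n$-faces is at most $2.2n$. By Markov's inequality, the small faces
have total weight at least $W_n/10$. Each face has weight at most $N^{2m}$,
and $V_n\geq f_0(P)$. This gives \eqref{eq:many}.
\end{proof}

\section{Proof of Theorem \ref{thm:intro1}}\label{s:proof}

We keep the notation of Section~\ref{s:count}, and assume throughout that
no face of $P$ is an $\ell$-simplex or a $k$-cube. Our aim is an upper
bound for the number of small faces that contradicts
Proposition~\ref{prop:many}. A vertex of a face $G$ is \emph{simple in $G$}
if it lies on exactly $\dim G$ facets of $G$.

\begin{defn}\label{def:frame}
A \emph{frame} at a vertex $u$ is a set $B$ of $d$ facets of $P$ that
contain $u$ and have linearly independent normals. A member $H\in B$ is
\emph{active} if the intersection of the facets in $B\setminus\{H\}$ is an
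edge. We denote this edge by $e(B,H)$, and call its endpoint other than $u$
the \emph{far endpoint}. Let $X(B,H)$ be the set of facets of $P$ that
contain the far endpoint but do not contain $u$.
\end{defn}

An edge lies on at least $d-1$ facets, so $\card{X(B,H)}\leq m+1$.

\begin{lem}\label{lem:exit}
Let $B$ be a frame at $u$.
\begin{enumerate}
\item If $J\subset B$ consists of active members, then the intersection
$G(B,J)$ of the facets in $B\setminus J$ has dimension $\card J$, and $u$
is simple in it.
\item Each facet $Y$ of $P$ belongs to $X(B,H)$ for at most $\ell-1$ active
members $H$.
\end{enumerate}
\end{lem}

\begin{proof}
Use the affine functions defining the members of $B$ as coordinates. The
face $G(B,J)$ lies in the orthant $\RR^J_{\geq0}$ and contains the edge
$e(B,H)$ on the axis indexed by $H$, for each $H\in J$. This proves (1). If
$J\neq\emptyset$ and $Y\in X(B,H)$ for all $H\in J$, then $Y$ cuts off from
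this orthant exactly the convex hull of these edges. So $G(B,J)$ is a
simplex, and $\card J<\ell$.
\end{proof}

\subsection{}
Fix a vertex $v$. For a face $F\ni v$, let $S(F)$ be the set of facets of
$P$ that contain $v$ but not $F$. This set determines $F$, and
\begin{equation}\label{eq:support}
\dim F\leq\card{S(F)}\leq\dim F+m .
\end{equation}
A frame $B$ at $v$ is \emph{adapted} to $F$ if $\Codim F$ of its members
contain $F$. In that case $G(B,J)\subset F$ for every set $J\subset S(F)$
of active members of $B$.

\begin{lem}\label{lem:cover}
Let $F\ni v$ be a face, and let $U\subset S(F)$ satisfy $\card U\geq6m^2$.
Then there is a frame at $v$, adapted to $F$, in which at least
$\card U/(4m)$ members of $U$ are active.
\end{lem}

\begin{proof}
The functions defining the members of $S=S(F)$ identify the tangent cone of
$F$ at $v$ with the intersection of $\RR^S_{\geq0}$ and a linear subspace.
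By \eqref{eq:support}, this subspace has codimension at most $m$. Choose a
point $p$ of the cone with all coordinates positive. Consider the
polyhedron of points of the cone that agree with $p$ in the coordinates
$U$, and let $p'$ be one of its vertices. Then $p'$ has at most $m$ nonzero
coordinates outside $U$. The smallest face of the cone containing $p'$
therefore corresponds to a face $F'\subset F$ through $v$ with
\[
U\subset S(F'),\qquad\card{S(F')\setminus U}\leq m,\qquad
n':=\dim F'\geq\card U-m .
\]

The vertex figure of $F'$ at $v$ has dimension $n'-1$ and at most $n'+m$
facets. If $a$ is the largest dimension of a simplex among its faces, then
Corollary~\ref{cor:few} gives $n'-1\leq a(m+1)$. Hence $F'$ has a face $G$
of dimension $a+1\geq n'/(m+1)$ in which $v$ is simple.

Choose $\Codim F$ facets containing $F$ with independent normals, and
extend them to $\Codim G$ such facets containing $G$. For each facet of $G$
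through $v$, add a facet of $P$ that cuts it out of $G$. The result is a
frame adapted to $F$. Its last $\dim G$ members are active and belong to
$S(F')$. The number of them in $U$ is at least
\[
\frac{\card U-m}{m+1}-m\;\geq\;\frac{\card U}{2m}-\frac12-m\;\geq\;
\frac{\card U}{4m}.\qedhere
\]
\end{proof}

The next lemma is where we use the absence of cubes.

\begin{lem}\label{lem:cube}
Let $B$ be a frame at $v$, let $J\subset B$ consist of active members, and
put $G=G(B,J)$. Then there is a set $T\subset J$ with $\card T<k$ such that
$Q=G(B,T)$ is a cube, and there is a frame $B_u\supset B\setminus T$ at
each vertex $u$ of $Q$, with the following properties.
\begin{enumerate}
\item Every $H\in J\setminus T$ is active in every $B_u$, and
$e(B_u,H)\subset G$.
\item Call a facet of $G$ an \emph{exit} for $H\in J\setminus T$ if, for
some $u$, it contains the far endpoint of $e(B_u,H)$ but not $u$. All but
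at most $k\ell\,2^k$ members of $J$ lie outside $T$ and have two distinct
exits that do not contain $v$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose $T\subset J$ maximal such that $Q=G(B,T)$ is a cube all of whose
vertices are simple in $G$. The empty set has this property, so $T$ exists.
Since $P$ has no $k$-cube, $\card T<k$.

The facets of $G$ containing $Q$ are cut out by the members of
$J\setminus T$. Each vertex $u$ of $Q$ lies on exactly $\card T$ further
facets of $G$, which we call \emph{side facets}. Choose facets of $P$
cutting these out, and add them to $B\setminus T$. Because $u$ is simple in
$G$, the result is a frame $B_u$ that satisfies (1).

An exit that meets $Q$ is a side facet. Since the vertices of $Q$ are
simple in $G$, the side facets correspond bijectively to the $2\card T$
facets of $Q$. By Lemma~\ref{lem:exit}(2), each side facet is an exit for
at most $2^{\card T}(\ell-1)$ members $H$. Thus after excluding at most
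\[
\card T+2\card T\,2^{\card T}(\ell-1)\leq k\ell\,2^k
\]
members of $J$, we may assume that $H\notin T$ and that every exit for $H$
misses $Q$.

Each edge $e(B_u,H)$ gives at least one exit. Suppose that $H$ has only one
exit $Y$, and write $u'$ for the far endpoint of $e(B_u,H)$. The facets of
$G$ through $u'$ are then $Y$ and the $\dim G-1$ facets containing this
edge. So $u'$ is simple in $G$, and it lies on the same side facets as $u$.
In particular the points $u'$ are distinct.

All the $u$ and $u'$ lie in the face $Q'=G(B,T\cup\{H\})$, of dimension
$\card T+1$. If $u_1$ and $u_2$ are adjacent in $Q$, then $u_1'$ and $u_2'$
are simple vertices of $G$ with $\dim G-1$ facets in common, so they too
are adjacent. Hence each $u$ and each $u'$ has all of its $\card T+1$
neighbors in $Q'$ among these points. Since the graph of $Q'$ is connected,
$Q'$ has no other vertices, and its vertex--facet incidences are those of
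the prism over $Q$. So $Q'$ is a cube whose vertices are simple in $G$.
This contradicts the maximality of $T$, and (2) follows.
\end{proof}

\subsection{}
We now count small faces by attaching to each a short description that
limits the possibilities for $S(F)$. This way of counting is in the spirit
of Kleitman--Winston \cite{kw}.

A \emph{block} consists of a frame $B$ at $v$, a set $T$ of fewer than $k$
active members such that $G(B,T)$ is a cube, and a frame
$B_u\supset B\setminus T$ at each vertex $u$ of this cube. A frame at $v$
omits $\delta(v)\leq m$ of the facets through $v$. So there are at most
$N^m$ choices for $B$, at most $N^k$ for $T$, and at most $N^k$ for each
$B_u$. A \emph{certificate} is a sequence of at most $12m$ blocks. The
number of certificates is at most
\begin{equation}\label{eq:certs}
\bigl(1+N^{m+k+k2^k}\bigr)^{12m}\leq N^{36k2^km^2}.
\end{equation}

A certificate assigns a set $X(H)$ of facets of $P$ to each facet
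$H\ni v$, as follows. Take the first block in whose frame $B$ the facet $H$
is active. Let $X(H)$ be the union of the sets $X(B_u,H)$, over those
frames $B_u$ of this block in which $H$ is active. If there is no such
block, put $X(H)=\emptyset$.

We say that $H$ and $H'$ \emph{conflict} if $X(H)\cap X(H')\neq\emptyset$.
We have $\card{X(H)}\leq2^{k-1}(m+1)\leq2^km$. By Lemma~\ref{lem:exit}(2),
a given facet lies in $X(H)$ for at most $12m\,2^k\ell$ facets $H$. Hence
each $H$ conflicts with at most
\begin{equation}\label{eq:Delta}
\Delta:=12\cdot4^k\ell\,m^2
\end{equation}
facets.

\begin{lem}\label{lem:conflict}
Let $n\geq300\,k\ell\,2^km^2$, and let $F$ be a small $n$-face containing
$v$. Then there are a certificate and a partition $S(F)=S_0\sqcup S_1$ such
that $\card{S_1}=\lceil n/10\rceil$ and each member of $S_1$ conflicts with
a member of $S_0$.
\end{lem}

\begin{proof}
Put $U_1=S(F)$. As long as $\card{U_i}>n/10$, apply Lemma~\ref{lem:cover}
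to $U_i$ to obtain a frame $B_i$ adapted to $F$. Let $J_i$ be the set of
all members of $U_i$ that are active in $B_i$, and put
$U_{i+1}=U_i\setminus J_i$. Since $\card{U_1}\leq2n$ and
\[
2n\Bigl(1-\frac1{4m}\Bigr)^{12m}\leq2n\exp(-3)<\frac n{10},
\]
there are at most $12m$ rounds. Applying Lemma~\ref{lem:cube} to each pair
$(B_i,J_i)$ gives a certificate. A member $H$ of $J_i$ is not active in any
of $B_1,\dotsc,B_{i-1}$, so $X(H)$ is defined using the $i$th block.

Call $H\in J_i$ \emph{good} if it has two exits in $G_i=G(B_i,J_i)$ that do
not contain $v$. The number of good facets is at least
\[
n-\frac n{10}-12m\cdot k\ell\,2^k\geq0.86\,n .
\]

Label each facet of $F$ by a facet of $P$ that cuts it out of $F$. Let
$H\in J_i$ be good. Since $G_i\subset F$, its two exits are cut out of
$G_i$ by two distinct facets of $F$. These facets do not contain $v$, and
their labels belong to $X(H)$.

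Now let $I$ be a maximal set of good facets no two of which conflict. Its
members give $2\card I$ distinct facets of $F$ that do not contain $v$. In
addition, at least $n$ facets of $F$ contain $v$. Since $F$ is small, it
follows that $\card I\leq3n/4$. So at least $0.11\,n\geq\lceil n/10\rceil$
good facets lie outside $I$, and each conflicts with a member of $I$. We
choose $S_1$ among them.
\end{proof}

\begin{prop}\label{prop:few}
Suppose that $n\geq300\,k\ell\,2^km^2$ and $2n\Delta\leq12^{-10}N$. Then
the number of small $n$-faces of $P$ is at most
\begin{equation}\label{eq:few}
f_0(P)\,N^{36k2^km^2+2m}\;\frac{(N/6)^n}{n!}\,.
\end{equation}
\end{prop}

\begin{proof}
Fix a vertex $v$ and a certificate, and put $r=\lceil n/10\rceil$. We count
the sets $S_0\sqcup S_1$ that can occur in Lemma~\ref{lem:conflict}. By
\eqref{eq:support}, their size $t$ satisfies $n\leq t\leq n+m\leq2n$. There
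are at most $\binom N{t-r}$ choices for $S_0$. Once $S_0$ is chosen, the
members of $S_1$ come from a set of at most $2n\Delta$ facets. The total is
therefore at most
\begin{align*}
\sum_{t=n}^{n+m}\frac{N^{t-r}(2n\Delta)^r}{(t-r)!\,r!}
&\leq\sum_{t=n}^{n+m}\frac{(2N)^t}{t!}\Bigl(\frac{2n\Delta}N\Bigr)^r\\
&\leq(m+1)\,\frac{(2N)^{n+m}}{n!}\,12^{-n}
\;\leq\;N^{2m}\,\frac{(N/6)^n}{n!}\,.
\end{align*}
Multiplying by \eqref{eq:certs} and by the number of vertices gives
\eqref{eq:few}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:intro1}]
Suppose that $P$ has no $\ell$-simplex face and no $k$-cube face. Put
\[
K:=\bigl\lceil10^4\,k\ell\,2^km^2\log N\bigr\rceil .
\]
The hypothesis implies $m\leq d$, so $\log N\leq2\log d$. Using
\eqref{eq:Delta} we find
\[
2\cdot12^{10}K\Delta\leq10^{17}\,k\,\ell^2\,8^k\,m^4\log d\leq d .
\]
In particular Proposition~\ref{prop:many} applies. It gives an integer $n$
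with
\begin{equation}\label{eq:nlarge}
500\,k\ell\,2^km^2\log N\leq n\leq K,
\end{equation}
and this $n$ also satisfies the hypotheses of Proposition~\ref{prop:few}.
Comparing \eqref{eq:many} with \eqref{eq:few} yields
\[
(6/2.2)^n\leq10\,N^{36k2^km^2+4m}\leq N^{40k2^km^2}.
\]
Since $\log(6/2.2)>1$, we obtain $n\leq40\,k\,2^km^2\log N$. This
contradicts \eqref{eq:nlarge}.
\end{proof}

\section{Relation to Linear Programming}\label{s:lp}

\subsection{}
Degenerate polytopes commonly arise when side constraints are added to a
nondegenerate linear program. Both theorems apply in this situation, and
the side constraints need not be generic or rational.

\begin{cor}\label{cor:lp}
Let $Q$ be a polytope, and let $P$ be obtained from $Q$ by imposing
$m\geq1$ linear equations or inequalities. Suppose that $P$ has dimension
$d\geq2$ and has no $\ell$-simplex face.
\begin{enumerate}
\item If $Q$ is simple and $d\geq10^{17}k\ell^28^km^4\log d$, then $P$ has
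a $k$-cube face.
\item If $Q$ is a cube, then $P$ has a cube face of dimension at least
$d-(\ell^2-1)m$.
\end{enumerate}
\end{cor}

\begin{proof}
Let $n=\dim Q$, and describe $P$ by the facet inequalities of $Q$ together
with the $m$ new constraints. At least $n-d$ of these hold with equality on
all of $P$, and so do not define facets of $P$.

In case (1), at most $n+m$ constraints hold with equality at any point.
Hence $P$ has degeneracy at most $m$, and Theorem~\ref{thm:intro1} applies.

In case (2), group the constraints into the $n$ pairs of opposite facets of
$Q$ and $m$ singles. The constraints that hold with equality on $P$ lie in
distinct classes, and these classes define no facets of $P$. Assign each
facet of $P$ to one constraint that defines it. This gives a pairing with
at most $d+m$ classes, and Theorem~\ref{thm:intro2} applies.
\end{proof}

Every polytope is a section of a simplex. So the full conjecture is
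equivalent to Corollary~\ref{cor:lp}(1) with a lower bound for $d$ that
does not depend on $m$.

\section{Examples}\label{s:examples}

\subsection{}\label{ss:hypersimplex}
Our first example tests the bound in Theorem~\ref{thm:intro2}. Let
$\ell\geq3$, and let $R$ be the hypersimplex
\[
R=\bigl\{x\in[0,1]^{2\ell-2}\bigm| x_1+\dotsb+x_{2\ell-2}=\ell-1\bigr\}.
\]
It has dimension $2\ell-3$, and the facets $x_i=0$ and $x_i=1$ form a
pairing of defect $1$. Its largest simplex faces have dimension $\ell-1$,
and all of its $2$-faces are triangles.

Hence for any $a\geq0$, the product $P=R^m\times[0,1]^a$ has a pairing of
defect $m$ and no $\ell$-simplex face. A cube face of $P$ takes at most an
edge from each factor $R$, so its codimension is at least $(2\ell-4)m$.
Thus the best possible coefficient of $m$ in Theorem~\ref{thm:intro2} lies
between $2\ell-4$ and $\ell^2-1$.

\subsection{}\label{ss:flows}
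Next let $P$ be the polytope of flows in a network with $m+1$ nodes, with
prescribed supplies and with arbitrary real upper and lower bounds on the
arcs. Conservation of flow imposes at most $m$ independent equations. By
Corollary~\ref{cor:lp}(2), $P$ has an $\ell$-simplex face or a cube face of
codimension at most $(\ell^2-1)m$, however many arcs there are.

These polytopes also show how far from simple the polytopes in
Theorem~\ref{thm:intro1} can be. Take circulations on a directed cycle of
length $m+1$ in which each arc is replaced by $b\geq2$ parallel arcs with
bounds $0$ and $1$. Then $P$ is the set of points of $[0,1]^{(m+1)b}$ whose
$m+1$ block sums are equal, and $d=(m+1)b-m$. Its vertices are the
$0/1$-vectors with the same number $t$ of ones in each block. Every vertex
lies on exactly $d+m$ facets, so none is simple. Changing one zero to a one
in each block, or the reverse, is a move along an edge. So each vertex has
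degree at least
\[
(b-t)^{m+1}+t^{m+1}\geq(b/2)^{m+1}.
\]
For $b=m^4$ and $m\to\infty$, this grows faster than any power of $d$,
while the hypothesis of Theorem~\ref{thm:intro1} holds for all large $m$.

\end{document}
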